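\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\qed}{\hfill\hbox{\rule[-1pt]{4pt}{9pt}}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cP}{{\cal P}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}
{\large\bf Vertex Operator Realization of Holons\\
and\\[5pt]
Spin--Charge Separation in the Supersymmetric $t$-$J$ Chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove exact spin--charge separation for the infinite supersymmetric
$t$-$J$ chain and for its $U_q(sl(2|1))$ deformation, $0<q\leq1$.
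Consider the states with any finite number of holes in the half-filled
antiferromagnetic ground state. An explicit unitary operator, built from
type I vertex operators, maps them onto the tensor product of a holon Fock
space and the space of the undoped chain. Energy and momentum become sums of
a charge part and a spin part. It follows that the electron spectral measure
is absolutely continuous, so that there is no quasiparticle band. We also
find the exact limiting distribution of the velocity of a hole.
\end{abstract}

\section{Introduction}

Vertex operators and their free boson realization give the correlation
functions of the XXZ antiferromagnet directly in infinite volume
\cite{DFJMN,JMMN,JM}. Awata, Odake and Shiraishi \cite{AOS} bosonized
$U_q(\widehat{sl}(2|1))$ at arbitrary level with the supersymmetric $t$-$J$
model in view. The algebraic side of their program has since been carried
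out for $U_q(\widehat{sl}(M|N))$ \cite{Ko}. Level one modules of the
superalgebra have also been proposed as half-spaces of the chain \cite{YZ}.
In this article we take up the physical question: how does a hole move in
the antiferromagnet?

The expected answer is that the hole splits into a holon and spinons and
leaves no quasiparticle \cite{An}. The Bethe ansatz \cite{Su,BBO,FK} gives the
energies of these excitations. The wave function is known to factorize in
the limit $J\to0$ \cite{OS}. Sorella and Parola \cite{SP} derived the
singularities of the spectral function, and the absence of a pole, from
finite size corrections and conformal invariance. For the model with inverse
square interaction Kato \cite{Ka} computed the one-holon one-spinon part of
the propagator. For the nearest neighbour chain at $J=2t$, the dynamics at
general energies has been studied numerically and by a mean field separation
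ansatz \cite{BAM,GW}. We know of no earlier proof of separation, or of the
absence of quasiparticles, for this chain.

We construct a unitary operator under which
\[
 \cH\simeq\cC\ot\cF,\qquad \bH\simeq\sum_i\varepsilon(u_i)+H .
\]
Here $\cH$ and $\bH$ are the Hilbert space and the Hamiltonian of the chain
with finitely many holes, $\cF$ and $H$ are those of the undoped chain, and
$\cC$ is a Fock space of spinless particles with real rapidities $u_i$.
This holds at all energies and includes the isotropic point $q=1$. No string
hypothesis and no completeness of spinon states is assumed.

The starting point is a feature of Sutherland's nested Bethe ansatz
\cite{Su}: a holon enters the spin problem as one extra site with its own
rapidity. In infinite volume a vertex operator can absorb that site.
For completeness we regard the $R$-matrix as a Blaschke factor and use Hardy
spaces in the manner of \cite{NF}. Related Plancherel theorems for Bethe
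functions over an empty vacuum are proved in \cite{BCPS}.

Section 2 introduces the model and the vertex operators. In section 3 we
realize one site of the $t$-$J$ chain on Hardy spaces. Section 4 contains the
separation theorem, and section 5 applies it to the propagation of a hole.

\section{The $t$-$J$ chain and the vertex operators}

Fix $q=e^{-\eta}\in(0,1]$ and put
\[
 [x]=\frac{\sinh\eta x}{\sinh\eta},\qquad d=[2],\qquad
 \lambda=\frac{\eta}{\sinh\eta},
\]
so that $[x]=x$ and $\lambda=1$ at $q=1$. Let $V$ have the orthonormal basis
$|\pm\rangle$. Let $W=V\oplus{\mathbb C}\circ$, where $\circ$ is the hole. Set
\[
 s=d^{-1/2}\bigl(q^{1/2}|+-\rangle-q^{-1/2}|-+\rangle\bigr),\qquad
 P=|s\rangle\langle s|,\qquad e=dP.
\]
A subscript $j$ on a two-site operator means that it acts on the factors
$j,j+1$. For $a\in V$ we have
\begin{equation}
 e_1(a\ot s)=-s\ot a,\quad e_2(s\ot a)=-a\ot s,\quad
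 P_jP_{j\pm1}P_j=d^{-2}P_j. \label{TL}
\end{equation}
The electron operator $c_{j\sigma}$ is $|\circ\rangle\langle\sigma|$ at the
site $j$, times $-1$ for each hole to the left of $j$. A local operator is a
polynomial in the $c_{j\sigma},c^*_{j\sigma}$. The formal Hamiltonian is
$\sum_jh_j$, where
\begin{equation}
 h_j=-\sum_{\sigma=\pm}(c^*_{j\sigma}c_{j+1,\sigma}
 +c^*_{j+1,\sigma}c_{j\sigma})-e_j . \label{tJ}
\end{equation}
At $q=1$ we have $-e_j=2({\bf S}_j\cdot{\bf S}_{j+1}-\frac14n_jn_{j+1})$, so
this is the $t$-$J$ chain with $t=1$, $J=2$. For $q<1$ it is the
$U_q(sl(2|1))$ invariant chain \cite{FK}, up to a chemical potential and
boundary terms.

For real $u$ define the unitary matrix
\[
 R(u)=1+\frac{[iu]}{[1-iu]}\,e=1-P+w(u)P,\qquad
 w(u)=\frac{[1+iu]}{[1-iu]}.
\]
It satisfies $R(u)R(-u)=1$ and the Yang--Baxter equation
\begin{equation}
 R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u). \label{YB}
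\end{equation}
We attach a rapidity to each factor $V$, and say that $R_j(u-v)$ changes the
arrangement $(\dots,v,u,\dots)$ into $(\dots,u,v,\dots)$. A product of such
steps depends only on the resulting permutation.

Next put
\begin{equation}
 \varphi(u)=\begin{cases}
 \displaystyle\eta u+2\sum_{m\geq1}\frac{\sin2m\eta u}{m(1+e^{2m\eta})}
 &(q<1),\\[12pt]
 \displaystyle2\int_0^\infty\frac{\sin2yu}{y(1+e^{2y})}\,dy&(q=1),
 \end{cases}
 \qquad
 \rho=e^{-i\varphi},\qquad \varepsilon=d-\frac{\varphi'}{\lambda}.
 \label{phi}
\end{equation}
The function $\varphi$ is odd and real analytic. Its derivative is the cosine
series, or integral, of the convex decreasing function $1/(1+e^{2y})$, up to a
positive factor. Hence $\varphi'\geq0$, and $\varphi'>0$ almost everywhere.
Also $\varepsilon>0$, because $\varphi'\leq\varphi'(0)$, and
$\varphi'(0)/\lambda$ is at most $\sinh\eta+2q<d$ for $q<1$ and equals
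$2\log2$ for $q=1$. Since $\varepsilon$ is even and not constant,
\begin{equation}
 \mbox{the analytic curve }(\varphi(u),\varepsilon(u))
 \mbox{ lies on no straight line.} \label{line}
\end{equation}
The spinon dispersion is
\[
 \varepsilon_s(p)=\frac{2K'}{\lambda}\sqrt{1-\kappa^2\sin^2p}\quad(q<1),
 \qquad \varepsilon_s(p)=\pi|\cos p|\quad(q=1),
\]
where $K,K'$ are the complete elliptic integrals of modulus $\kappa$ and
$\pi K'/K=\eta$.

Given operators $\Phi(u),\Phi'(u):\cF\to\cF\ot V$ with components
$\Phi_\pm(u),\Phi'_\pm(u)$, write for $\bv=(v_1,\dots,v_L)$
\begin{align*}
 \Phi(\bv)&=\sum\Phi_{\alpha_1}(v_1)\cdots\Phi_{\alpha_L}(v_L)
 \ot|\alpha_1\cdots\alpha_L\rangle,\\
 \Phi'(\bv)&=\sum\Phi'_{\alpha_L}(v_L)\cdots\Phi'_{\alpha_1}(v_1)
 \ot|\alpha_1\cdots\alpha_L\rangle,
\end{align*}
and set $T(u)=\Phi'(u)^*\Phi(u)$, $T=T(0)$. The operator $\Phi$ will split a
site off the left half of the chain, and $\Phi'$ off the right half.
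The following proposition puts what we need from the picture of
\cite{DFJMN,JM} into Hilbert space form.

\begin{prop}\label{spin}
For $0<q\leq1$ there are a Hilbert space $\cF=\cF_{\rm even}\oplus\cF_{\rm odd}$,
a unit vector $\Omega\in\cF_{\rm even}$, operators $\Phi(u),\Phi'(u)$
$(u\in{\mathbb R})$ and a constant $C$ with the following properties.
\begin{enumerate}
\item[\rm(V1)] $\Phi(u)$ and $\Phi'(u)$ are unitary, odd and strongly continuous.
Each $\Phi_\alpha(u)$ commutes with $\Phi'_\beta(v)$ and $\Phi'_\beta(v)^*$.
\item[\rm(V2)] $\Phi(u,v)=\rho(u-v)R(u-v)\Phi(v,u)$, and the same holds for $\Phi'$.
\item[\rm(V3)] $\Phi(u)\Omega=\Phi'(u)\Omega$.
\item[\rm(V4)] Conjugation by a strongly continuous unitary group $B(\theta)$
replaces $u$ by $u+\theta$ in $\Phi(u)$ and $\Phi'(u)$.
\item[\rm(V5)] For real $y$,
$\|\int e^{-u^2-iyu}\Phi(u)du\|\leq Ce^{y}$ and
$\|\int e^{-u^2-iyu}\Phi'(u)du\|\leq Ce^{-y}$.
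\item[\rm(V6)] Let $\cP$ be the space of pairs $(p,E)$, where
$p\in{\mathbb R}/2\pi{\mathbb Z}$ and $E:{\mathbb R}\to[0,\infty)$ satisfies
$E(u)\leq e^{C|u-v|}E(v)$. The $T(u)$ have a joint spectral measure on $\cP$ with
\[
 T(u)=\exp\Bigl(-ip+i\lambda\int_0^uE(v)dv\Bigr).
\]
On $\cF_{\rm odd}$ it is carried by the set $E(0)\geq\varepsilon_s(p)$.
\end{enumerate}
\end{prop}

We denote by $H\geq0$ the self-adjoint operator $E(0)$. Note that (V1) gives
\begin{equation}
 \Phi(\bu,\bv)=\Phi'(\bv)\Phi(\bu)T(v_1)\cdots T(v_L). \label{move}
\end{equation}
So the $T(u)$ commute by (V2), and they fix $\Omega$ by (V3).

\medskip\noindent{\it Proof:}
{\it Step 1: construction for $q<1$.}
Let ${\sf V}=V(\Lambda_0)\oplus V(\Lambda_1)$ be the sum of the level one
modules of $U_{-q}(\widehat{sl}_2)$. Let $D\geq0$ be the principal degree and
$h$ the $sl_2$ weight. Let $X_\alpha(\zeta)$ be the type I vertex operators of
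\cite{JM}, multiplied by $((q^2;q^4)_\infty/(q^4;q^4)_\infty)^{1/2}$. We quote
the following facts from \cite{DFJMN,JM}.
\begin{enumerate}
\item[(a)] $X_\alpha(\zeta)=\zeta^DX_\alpha(1)\zeta^{-D}$ interchanges the two
modules and lowers $h$ by $\alpha$. On $V(\Lambda_i)$ we have
$X_\alpha(-\zeta)=(-1)^{i+(1+\alpha)/2}X_\alpha(\zeta)$.
\item[(b)] $X(\zeta_2)X(\zeta_1)=\rho(u)\check R\,X(\zeta_1)X(\zeta_2)$ for
$\zeta=\zeta_1/\zeta_2=e^{i\eta u}$. Here $\check R$ fixes $|++\rangle$ and
$|--\rangle$. On the span of $|+-\rangle,|-+\rangle$ it has diagonal entries
$(1-q^2)\zeta/(1-q^2\zeta^2)$ and off-diagonal entries
$-q(1-\zeta^2)/(1-q^2\zeta^2)$.
\item[(c)] The $X_{-\alpha}(\zeta/q)$ are the components of an intertwiner
$V(\Lambda_{1-i})\ot V_\zeta\to V(\Lambda_i)$, which is unique up to a scalar, and
\[
 \sum_\alpha X_{-\alpha}(\zeta/q)X_\alpha(\zeta)=1,\qquad
 X_\alpha(\zeta)X_{-\beta}(\zeta/q)=\delta_{\alpha\beta}.
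\]
\item[(d)] All matrix elements of $X_\alpha(\zeta_1)X_\beta(\zeta_2)$ converge for
$|\zeta_2/\zeta_1|<q^{-2}$. Indeed, by the intertwining relations they are
Laurent polynomials times $(q^6z;q^4)_\infty/(q^4z;q^4)_\infty$, where
$z=\zeta_2^2/\zeta_1^2$.
\end{enumerate}

The contravariant form on ${\sf V}$ is positive definite for small $q$
\cite{Kas} and nondegenerate for all $0<q<1$. By continuity it is always
positive definite, and we complete ${\sf V}$ with respect to it. For
$|\zeta|=1$ the module $V_\zeta$ is unitary, so the adjoint of $X(\zeta)$ is an
intertwiner. Comparing highest components gives
$X_\alpha(\zeta)^*=X_{-\alpha}(\zeta/q)$. Then (c) says that $X(\zeta)$ is
unitary. By the maximum principle, $\|X_\alpha(\zeta)\|\leq1$ for
$1\leq|\zeta|\leq q^{-1}$.

Let $\cF$ be the space of Hilbert--Schmidt operators on ${\sf V}$, graded by
whether they preserve or interchange the two modules. Let $\Omega$ be $q^D$,
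normalized. With $Z=e^{i\pi h/2}$ put
\begin{align*}
 Y_\alpha(u)&=e^{-i\eta\alpha u/2}ZX_\alpha(e^{-i\eta u}),&
 \Phi_\alpha(u)f&=Y_\alpha(u)f,\\
 Y'_\alpha(u)&=q^{-D}Y_\alpha(u)q^D
 =e^{-i\eta\alpha u/2}ZX_{-\alpha}(e^{-i\eta u})^*,&
 \Phi'_\alpha(u)f&=fY'_\alpha(u).
\end{align*}
Properties (V1) and (V3) are immediate. The factor $Z$ changes the sign of
the off-diagonal entries in (b). The exponential multiplies the two diagonal
entries by $\zeta^{-1}$ and $\zeta$. This turns $\check R$ into $R$ and proves
(V2). For (V4) take conjugation by $e^{-i\eta\theta(D-h/2)}$. The operators
$Y_\alpha(u)$ and $Y'_\alpha(u)$ extend holomorphically, with norm at most
$e^{\eta/2}$, to $0\leq{\rm Im}\,u\leq1$ and $-1\leq{\rm Im}\,u\leq0$
respectively. Shifting contours gives (V5).

{\it Step 2: property {\rm(V6)} for $q<1$.}
We use inner functions on an annulus; compare \cite{LW}. We have
$T(u)={\rm Ad}(Z)\,t(e^{-i\eta u})$, where
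\[
 t(\zeta)f=\sum_\alpha X_\alpha(\zeta)fX_{-\alpha}(\zeta).
\]
For $|\zeta|=1$ these are commuting unitaries, and $t(\zeta/q)=t(\zeta)^*$. By
(a), $t(\zeta)$ is even in $\zeta$ on $\cF_{\rm even}$ and odd on
$\cF_{\rm odd}$. For a homogeneous $x\in{\sf V}$, (d) shows that
$\|X_\alpha(\zeta)x\|$ is finite for $|\zeta|<q^{-3/2}$, and that
$\|X_\alpha(\zeta)^*x\|$ is finite for $|\zeta|>q^{1/2}$. So for $f$ in a
countable total subset of $\cF$, the Laurent series of $t(\zeta)f$ converges
absolutely in
\[
 q^{1/2}<|\zeta|<q^{-3/2}.
\]

Diagonalize the $t(\zeta)$, ${\rm Ad}(Z)$ and the grading simultaneously.
At almost every spectral point one of these $f$ is nonzero. There the value
$\tau(\zeta)$ of $t(\zeta)$ is holomorphic in the same annulus, has modulus one
on $|\zeta|=1$, and satisfies $\tau(\zeta)\tau(\zeta/q)=1$. The last relation
holds throughout $q^{1/2}<|\zeta|<q^{-1/2}$. Hence all zeros of $\tau$ lie on
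$|\zeta|=q^{-1/2}$, and they form finitely many pairs $\pm\zeta_j$.

The function $i({\rm cn}+i\,{\rm sn})(2K'(u-\theta))$ is odd in
$\zeta=e^{-i\eta u}$ and satisfies the same relations. In
$1\leq|\zeta|\leq q^{-1}$ it has no poles and one pair of simple zeros, at
$u=\theta+i/2$ mod $\pi/\eta$. Dividing $\tau$ by such factors and applying
the maximum principle, we get
\[
 \tau=\pm\prod_{j=1}^m i\exp\bigl(i\,{\rm am}(2K'(u-\theta_j))\bigr),\qquad
 E(u)=\frac{2K'}{\lambda}\sum_{j=1}^m{\rm dn}(2K'(u-\theta_j)).
\]
Since $|{\rm dn}'|\leq{\rm dn}$, we have $|E'|\leq2K'E$. On $\cF_{\rm odd}$ the
number $m$ is odd and ${\rm Ad}(Z)=\pm i$. So there $p\equiv\sum p_j$ mod $\pi$
and $E(0)=\sum\varepsilon_s(p_j)$, where $p_j={\rm am}(2K'\theta_j)$. The
function $\varepsilon_s(\frac\pi2+x)$ is a multiple of
$(1-\kappa^2+\kappa^2\sin^2x)^{1/2}$, which is subadditive. This gives
$E(0)\geq\varepsilon_s(p)$.

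{\it Step 3: $q=1$.}
The constants above are uniform for $\frac12\leq q<1$. Call a product of
components of $\Phi,\Phi'$ and their adjoints a monomial. For a fixed monomial
$A$ we claim that $\Phi(u)A\Omega$ and $\Phi'(u)A\Omega$ are Lipschitz in $u$,
uniformly in $q$.

For $A=1$ this holds because $\Phi(u)\Omega=\Phi'(u)\Omega$ is holomorphic
and bounded in $|{\rm Im}\,u|<1$. In general, move $\Phi_\alpha(u)$ to the right
through $A$ by (V1) and (V2). To pass an adjoint, write
\[
 \Phi_\alpha(u)\Phi_\beta(v)^*
 =\sum_\sigma\Phi_\sigma(v)^*\cdot\Phi_\sigma(v)\Phi_\alpha(u)\Phi_\beta(v)^* .
\]
By (V2) and unitarity, the last three factors are a linear combination of the
$\Phi_{\alpha'}(u)$. All coefficients are entries of $\rho R$, which are
uniformly Lipschitz. The same argument applies to $\Phi'$, and the claim follows.

For a linear combination $\xi$ of the vectors $A\Omega$ we now have
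\[
 \|(T(v)-T)\xi\|=\|\Phi(v)\xi-\Phi'(v)T\xi\|\leq C_\xi|v| .
\]
By Fatou's lemma, $\|H\xi\|$ is bounded uniformly in $q$.

Take a sequence $q\uparrow1$ and an ultraproduct of the corresponding Hilbert
spaces along a free ultrafilter. Let $\cF$ be the closed span of the vectors
$A\Omega$ in it. Since $\rho R$ converges, (V1)--(V5) pass to the limit; the
continuity statements and (V5) use the Lipschitz bound. Give $\cP$ the topology
of locally uniform convergence. The sets $\{E(0)\leq{\rm const}\}$ are compact,
so the spectral measures of each $\xi$ are tight. Their weak limit represents
the expectations of all products of the $T(u)^{\pm1}$ at $q=1$. The functions
$T(u)$, $u\in{\mathbb Q}$, separate the points of $\cP$, and $\varepsilon_s$
converges uniformly. This proves (V6). \qed

\medskip
We now add holes. To an interval $[l,r]$ of $L=r-l+1\geq0$ sites attach the
space $\cF\ot W^{\ot L}$. Enlarge the interval to the left by the isometry
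$\Phi(0)$ and to the right by $\Phi'(0)$, using $V\subset W$. These maps
commute. Let
\[
 \cH=\bigoplus_{n\geq0}\cH_n
\]
be the Hilbert inductive limit, graded by the number $N=n$ of holes. Local
operators act on $\cH$. So does the unitary translation $\bT$, which relabels
$[l,r]$ as $[l+1,r+1]$. The empty interval $[1,0]$ identifies $\cF$ with
$\cH_0$. We write $\langle A\rangle=\langle\Omega,A\Omega\rangle$.

\medskip\noindent{\bf Remark 1~}
For $q<1$ the state $\langle\,\cdot\,\rangle$ is the mean of the two
antiferromagnetic vacua of \cite{JMMN,JM}, after the usual rotation of every
second spin. The same correlation functions were obtained from the Bethe
ansatz in \cite{KMT}. For $q=1$ the state is a limit point of these as
$q\uparrow1$, and our results hold for every such limit point.

\section{Hardy space realization of a site}

Let $I=(-\frac{\pi}{2\eta},\frac{\pi}{2\eta})$, with $I={\mathbb R}$ at $q=1$.
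The map $u\mapsto w=w(u)$ sends $I$ bijectively onto the unit circle minus a
point, with increasing argument. The Haar measure becomes
\[
 d\mu(u)=\frac{\lambda d}{2\pi}\frac{du}{|[1+iu]|^2}.
\]
A function in $L^2(I^n,\mu^{\ot n})$ is called {\it Hardy in $u_i$} if its
Fourier series contains no negative power of $w_i=w(u_i)$. It is called
{\it Hardy} if this holds for all $i$. For real $v$ the functions
\begin{equation}
 w(u-v)=\frac{[2-iv]w-[iv]}{[2+iv]+[iv]w},\qquad
 g_v(u):=\frac{[1-iu]}{[1-i(u-v)]}=\frac{d}{[2+iv]+[iv]w} \label{mob}
\end{equation}
are holomorphic in $|w|\leq1$.

By (\ref{YB}), the symmetric group $S_n$ acts unitarily on
$L^2(I^n;V^{\ot n})$ through
\[
 (\sigma_jF)(\dots,u_j,u_{j+1},\dots)
 =-R_j(u_j-u_{j+1})F(\dots,u_{j+1},u_j,\dots).
\]
Let $\cA$ be the orthogonal projection onto the invariants. Let $\cK_n$ be the
closure of the image of the Hardy functions under $\cA$, and let
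$\cK=\bigoplus_n\cK_n$. A reduced word in the $\sigma_j$ involves only
matrices $R(u_i-u_j)$ with $i<j$. So (\ref{mob}) shows that
\begin{equation}
 \mbox{every element of }\cK_n\mbox{ is Hardy in }u_1. \label{first}
\end{equation}

Fix a real $v$. The operator
$\Lambda_j=R_n(u_n-v)\cdots R_{j+1}(u_{j+1}-v)$ changes the arrangement
$(u_1,\dots,u_j,v,u_{j+1},\dots,u_n)$ into $(u_1,\dots,u_n,v)$. Define maps
$\gamma_v:(V\ot\cK_n)\oplus(\circ\ot\cK_{n-1})\to\cK_n\ot V$ by
\begin{align*}
 \gamma_v(a\ot F)&=\Lambda_0(a\ot F),\\
 \gamma_v(\circ\ot F)&=\sqrt n\,\cA\Lambda_1
 \bigl(g_v(u_1)\,s\ot F(u_2,\dots,u_n)\bigr).
\end{align*}
Thus a hole is replaced by a singlet, one half of which carries a new
rapidity. By (\ref{YB}), $\Lambda_0$ intertwines the actions of $S_n$, and
$\Lambda_1$ those of $S_{n-1}$ on $u_2,\dots,u_n$. Together with (\ref{mob})
this shows that the values do lie in $\cK_n\ot V$.

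\begin{prop}\label{site}
The map $\gamma_0:W\ot\cK\to\cK\ot V$ is unitary.
\end{prop}
{\it Proof:}
We have $g_0=1$ and $PR(u)=w(u)P$. If $G$ is Hardy in $u_1$, then $w_1P_1G$
has mean zero in $w_1$. Hence
\begin{equation}
 R_1(u_1)G\ \perp\ s\ot F(u_2,\dots,u_n)\qquad\mbox{for all }F. \label{orth}
\end{equation}
The map $\gamma_0$ is clearly isometric on $V\ot\cK_n$. Since
$\Lambda_0=\Lambda_1R_1(u_1)$, (\ref{first}) and (\ref{orth}) show that the
images of the two summands are orthogonal.

Let $F\in\cK_{n-1}$ and $X=\Lambda_1(s\ot F)$. As $X$ is invariant under
$S_{n-1}$,
\[
 \|\gamma_0(\circ\ot F)\|^2=\|F\|^2+(n-1)\langle X,\sigma_1X\rangle .
\]
The operator $\sigma_1$ commutes with $\Lambda_2$, and
\[
 R_2(-u_2)R_1(u_1-u_2)R_2(u_1)=R_1(u_1)R_2(u_1-u_2)R_1(-u_2).
\]
Therefore $\langle X,\sigma_1X\rangle=-\langle s\ot F,R_1(u_1)G\rangle$, where
\[
 G=R_2(u_1-u_2)R_1(-u_2)\bigl(s\ot F(u_1,u_3,\dots,u_n)\bigr).
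\]
This $G$ is Hardy in $u_1$, so the scalar product vanishes. Thus $\gamma_0$ is
an isometry.

To prove surjectivity, let $N_j$ be the image of the Hardy functions under
$\Lambda_j$. Then $\cA N_n$ is dense in $\cK_n\ot V$. A Hardy function $G$ is
$R_j(u_j)$ times a Hardy function exactly when $G^0:=P_jG|_{w_j=0}$ vanishes.
For $j=1$, writing $G=(G-G^0)+G^0$ shows that $\cA N_1$ lies in the range of
$\gamma_0$. It remains to prove $\cA N_j\subset\cA N_{j-1}$ for $j\geq2$.

Display only the dependence of $G^0$ on $w_{j-1}$, and set
\[
 G^1=\frac{1-P_{j-1}}{1-d^{-2}}\bigl(G^0(w_{j-1})+G^0(w_j)-G^0(0)\bigr).
\]
This function is Hardy, symmetric in $w_{j-1},w_j$, and killed by $P_{j-1}$.
So $\sigma_{j-1}G^1=-G^1$, and $\cA\Lambda_jG^1=0$. By (\ref{TL}),
$P_jG^1|_{w_j=0}=G^0$. Hence
$\cA\Lambda_jG=\cA\Lambda_j(G-G^1)\in\cA N_{j-1}$. \qed

\medskip
The $R$-matrix of $U_q(\widehat{sl}(2|1))$ is the unitary operator $\bR(v)$ on
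$W\ot W$ that equals $R(v)$ on $V\ot V$ and is otherwise given by
\begin{gather*}
 \bR(v)(\circ\ot a)=\frac{\circ\ot a-[iv]\,a\ot\circ}{[1-iv]},\qquad
 \bR(v)(a\ot\circ)=\frac{a\ot\circ-[iv]\circ\ot\,a}{[1-iv]},\\
 \bR(v)(\circ\ot\circ)=w(v)\circ\ot\,\circ .
\end{gather*}
If $\nu_j$ denotes the projection onto a hole at $j$, then
\begin{equation}
 \bR_j(-v)=1+i\lambda v\bigl(h_j-\tfrac d2(\nu_j+\nu_{j+1})\bigr)+O(v^2).
 \label{Rh}
\end{equation}

\begin{prop}\label{exch}
On each $W\ot W\ot\cK_n$ we have
\[
 \gamma_{v_1}\gamma_{v_2}\bR(v_1-v_2)=R(v_1-v_2)\gamma_{v_2}\gamma_{v_1}.
\]
Here the inner $\gamma$ acts on the second factor $W$, and $R$ acts on the
last two factors of $\cK\ot V\ot V$.
\end{prop}
{\it Proof:}
On both sides the rapidities of $F\in\cK_n$ are simply carried across the two
sites. By (\ref{YB}) this commutes with the exchange of $v_1,v_2$ and with the
exchange of two new rapidities. Inner projections $\cA$ are absorbed by the
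outermost one. So we may assume $n=0$, and the case of no holes is then
trivial. Put $\delta=i(v_1-v_2)$. We shall use the identity
\begin{equation}
 [x][y]-[x-z][y-z]=[z][x+y-z]. \label{qid}
\end{equation}

For one hole put $x_j=i(u-v_j)$, $A=s\ot a$ and $A'=a\ot s$. Up to a factor
symmetric in $v_1,v_2$, the map $\gamma_{v_1}\gamma_{v_2}$ sends
\[
 \circ\ot a\mapsto[1-x_2]A,\qquad a\ot\circ\mapsto[1-x_1]A'-[x_1]A.
\]
By (\ref{TL}), the assertion multiplied by $[1-\delta]$ reads
\begin{align*}
 [1-x_2]A-[\delta]([1-x_1]A'-[x_1]A)&=[1-x_1]([1-\delta]A-[\delta]A'),\\
 [1-x_1]A'-[x_1]A-[\delta][1-x_2]A
 &=[1+\delta][1-x_2]A'-[x_2]([1-\delta]A-[\delta]A').
\end{align*}
Since $x_2=x_1+\delta$, both equations follow from (\ref{qid}) with $z=1$.

For two holes put $x=i(u_2-v_1)$, $y=i(u_1-u_2)$, $X=s\ot s$ and
$X'=X/d-e_2X$. The projections $P_1,P_3$ fix $X$ and kill $X'$. Up to a factor
symmetric in $u_1,u_2$ and in $v_1,v_2$,
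\begin{align*}
 \gamma_{v_1}\gamma_{v_2}(\circ\ot\circ)
 &=(1+\sigma_1)\,[1-x-y-\delta]\bigl([2-x]X/d-[x]X'\bigr)\\
 &=[y][1-\delta]X'+\frac{b(x,\delta)}{d[1-y]}X,
\end{align*}
where
\[
 b(x,\delta)=[1-y][1-x-y-\delta][2-x]-[1+y][1-x-\delta][2-x-y].
\]
Exchanging $v_1$ and $v_2$ replaces $(x,\delta)$ by $(x+\delta,-\delta)$. By
(\ref{qid}),
\[
 b(x,\delta)-b(x+\delta,-\delta)=[1-y][\delta][-1-y]-[1+y][\delta][y-1]=0.
\]
Now $R_3(v_1-v_2)$ fixes $X'$ and multiplies $X$ by $[1+\delta]/[1-\delta]$.
This number is also the eigenvalue of $\bR(v_1-v_2)$ on $\circ\ot\circ$, and
the assertion follows. \qed

\section{Spin--charge separation}

Let $\cC_n$ be the space of $f\in L^2(I^n,\mu^{\ot n})$ such that
\begin{equation}
 f(\dots,u_j,u_{j+1},\dots)=-\rho(u_{j+1}-u_j)f(\dots,u_{j+1},u_j,\dots).
 \label{stat}
\end{equation}
We call $\cC=\bigoplus_n\cC_n$ the holon Fock space.

For an interval $[l,r]$ of $L$ sites define a unitary map from
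$L^2(I^n;\cF\ot V^{\ot(n+L)})$ onto $L^2(I^n;\cF)$ by
\[
 (J_{lr}G)(\bu)=\prod_{i=1}^n\rho(u_i)^{-l}\;T^r\,\Phi(\bu,0^L)^*G(\bu),
\]
where $0^L$ stands for $L$ zero rapidities. By (V2) it carries the
$S_n$-invariants onto $\cC_n\ot\cF$. Let
$\Gamma=\gamma_0\cdots\gamma_0:W^{\ot L}\ot\cK_0\to\cK\ot V^{\ot L}$, and define
\begin{equation}
 \cU\psi=J_{lr}\Gamma\psi,\qquad\psi\in\cF\ot W^{\ot L}. \label{U}
\end{equation}
For $G\in\cF\ot\cK_n\ot V^{\ot L}$, (V2) and (\ref{move}) give
\begin{align}
 \Phi(\bu,v,0^L)^*\gamma_v\Phi(v)G
 &=\prod_i\rho(v-u_i)\;\Phi(\bu,0^L)^*G,\label{left}\\
 \Phi(\bu,0^L,v)^*\Phi'(v)G&=T(v)^{-1}\Phi(\bu,0^L)^*G.\label{right}
\end{align}
At $v=0$ these say that $J_{l-1,r}\gamma_0\Phi(0)=J_{lr}=J_{l,r+1}\Phi'(0)$.
So (\ref{U}) does not depend on the interval. By Proposition \ref{site} it
defines an isometry $\cU:\cH_n\to\cC_n\ot\cF$.

\begin{thm}\label{main}
Let $0<q\leq1$.
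\begin{enumerate}
\item[\rm(i)] $\cU:\cH\to\cC\ot\cF$ is unitary.
\item[\rm(ii)] On $\cC_n\ot\cF$ we have $\cU\bT\cU^{-1}=e^{i\sum_j\varphi(u_j)}\,T$.
\item[\rm(iii)] The self-adjoint operator $\bH$ defined by
\[
 \cU\bH\cU^{-1}=\sum_{j=1}^n\varepsilon(u_j)+H\qquad\mbox{on }\cC_n\ot\cF
\]
is the Hamiltonian of the $t$-$J$ chain. That is, for every local operator $A$,
\[
 e^{it\bH}Ae^{-it\bH}=\lim_{m\to\infty}e^{itH_m}Ae^{-itH_m},\qquad
 H_m=\sum_{|j|\leq m}h_j.
\]
Moreover $\bH\geq0$ and $\bH\Omega=0$.
\end{enumerate}
\end{thm}

Surjectivity rests on a propagation estimate, which we prove first. Take $n=1$.
Let $Q_l$ be the projection in $L^2(I;\cF)$ onto the image of the Hardy
functions under $J_{lr}$. It does not depend on $r$.

\begin{prop}\label{prop}
Consider sequences $l\in{\mathbb Z}$, $t\in{\mathbb R}$ and $M\to\infty$ such
that $(l,t)/M\to(\alpha,\beta)$. Let $f\in L^2(I;\cF)$ and
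$f_t=e^{-it(\varepsilon+H)}f$.
If $f$ vanishes outside $\{\alpha\varphi'+\beta\varepsilon'>0\}$, then
$Q_lf_t\to0$.
If $f$ vanishes outside $\{\alpha\varphi'+\beta\varepsilon'<0\}$, then
$(1-Q_l)f_t\to0$.
\end{prop}
{\it Proof:}
By density we may take $f=e^{-u^2}\chi(u)\xi$. Here $\xi\in{\rm Dom}\,H$, and
$\chi$ is smooth with compact support in the given open subset of $I$. Then
\[
 J_{l,l-1}^{-1}f_t=e^{-i(l\varphi+t\varepsilon)}F,\qquad
 F=e^{-u^2}\chi(u)\Phi(u)\xi',\qquad \xi'=T^{1-l}e^{-itH}\xi .
\]

We claim that $dF/du$ is bounded in $L^2$, uniformly in $l$ and $t$. Write
$F=e^{-u^2}\Phi'(u)F_+$ with $F_+=\chi(u)T(u)\xi'$. By (V6), $dF_+/du$ is
uniformly bounded in $L^2$, since $\|H\xi'\|=\|H\xi\|$. Split the Fourier
transform $\hat F_+(y)$ at $y=Y>0$ and apply (V5) to the lower part. This gives
\[
 \|1_{y>2Y}\hat F\|\leq\|1_{y>Y}\hat F_+\|+C'e^{-Y}\|F_+\| .
\]
Squaring and integrating against $YdY$ bounds
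$\int_0^\infty y^2\|\hat F(y)\|^2dy$. The negative frequencies are bounded in
the same way from $F=e^{-u^2}\Phi(u)\cdot\chi\xi'$. This proves the claim.

Hence $F$ can be approximated in $L^2(\mu)$, uniformly in $l,t$, by Laurent
polynomials in $w$ of a fixed degree $m_0$ with bounded coefficients. Choose a
smooth $\tilde\chi$, compactly supported in the same open set and equal to $1$
on the support of $\chi$. In the first case the derivative of the phase
$-l\varphi-t\varepsilon$ with respect to $\arg w$ is at most $-cM$ on the support
of $\tilde\chi$, for some $c>0$. One integration by parts shows that the
coefficient of $w^m$ in $\tilde\chi e^{-i(l\varphi+t\varepsilon)}$ is
$O(1/(M+|m|))$ for $m\geq-m_0$. These coefficients tend to zero in $\ell^2$,
and so $Q_lf_t\to0$. The second case is the same with $m\leq m_0$. \qed

\medskip\noindent{\it Proof of Theorem \ref{main}:}
Statement (ii) is read off from the definition of $J_{lr}$.

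(i) Take $t=0$ in Proposition \ref{prop}. Since $\varphi'>0$ almost everywhere,
\begin{equation}
 Q_l\to0\quad(l\to+\infty),\qquad Q_l\to1\quad(l\to-\infty) \label{lim}
\end{equation}
strongly. For general $n$ let $Q^{(i)}_l$ be the projection onto the image under
$J_{lr}$ of the functions that are Hardy in $u_i$. By (\ref{move}),
\[
 \Phi(\bu)=\Phi(u_1,\dots,u_{i-1})\Phi'(u_{i+1},\dots,u_n)\,\Phi(u_i)
 \prod_{j>i}T(u_j).
\]
The first two factors are unitary and independent of $u_i$. So $Q_l^{(i)}$ is
the projection $Q_l$ in the variable $u_i$, conjugated by $\prod_{j>i}T(u_j)$.
Hence (\ref{lim}) holds for each $Q^{(i)}_l$.

Put $\cM^n_l=J_{lr}(\cF\ot\cK_n\ot V^{\ot L})$, which does not depend on $r$.
By (\ref{first}) it lies in the range of $Q^{(1)}_l$. By the definition of
$\cK_n$ it contains the projection to $\cC_n\ot\cF$ of the range of
$\prod_iQ_l^{(i)}$. So for $n\geq1$,
\begin{equation}
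 \bigcap_l\cM_l^n=0,\qquad \overline{\bigcup_l\cM_l^n}=\cC_n\ot\cF. \label{wold}
\end{equation}
Proposition \ref{site} and (\ref{left}) give
\[
 \cM^n_l=\cM^n_{l+1}\oplus C_l\cM^{n-1}_{l+1},\qquad
 C_l(J_{l+1,r}G):=J_{lr}\gamma_0(\circ\ot G).
\]
The isometry $C_l$ does not depend on $r$. It satisfies
$C_l\,\cU\psi=\cU(\circ\ot\psi)$ for $\psi$ attached to $[l+1,r]$.

We claim that $\cM^n_l$ is the image under $\cU$ of the states in $\cH_n$ with
no hole to the left of $l$. This image is clearly contained in $\cM^n_l$, and
equality is trivial for $n=0$. For $n\geq1$ the first part of (\ref{wold}) gives
$\cM^n_l=\bigoplus_{j\geq l}C_j\cM_{j+1}^{n-1}$, so the claim follows by
induction on $n$. The second part of (\ref{wold}) now proves (i).

(iii) Define $\bT(v)=\cU^{-1}T(v)\prod_i\rho(v-u_i)\,\cU$, so that
$\bT(0)=\bT$. We first show that this is the transfer matrix of the $t$-$J$
chain. Let $\psi\in\cH_n$ be attached to $[l,r]$. Define $\psi_r$, attached to
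$[l,r]$, and $\psi'_r$ by
\[
 \rho(-v)^L\,\bR_L(-v)\cdots\bR_1(-v)\,\Phi(v)\psi
 =\Phi'(v)\psi_r+\psi'_r\ot\circ .
\]
On the left $\Phi(v)$ supplies the first of $L+1$ factors $W$. On the right
$\Phi'(v)$ supplies the last.

Apply $\Phi(\bu,0^L,v)^*\gamma_0\cdots\gamma_0\gamma_v$ to this equation. By
Proposition \ref{exch}, (V2) and (\ref{left}), the left side becomes
$\prod_i\rho(v-u_i)\Phi(\bu,0^L)^*\Gamma\psi$. By (\ref{right}), the first term
on the right becomes $T(v)^{-1}\Phi(\bu,0^L)^*\Gamma\psi_r$. By Proposition
\ref{site}, the second becomes a vector of norm $\|g_v\|\|\psi_r'\|$.
Now keep $\psi$ fixed in $\cH$ and let $r\to\infty$. A hole reaches the last
factor only by hopping across every added site, each time with an amplitude of
modulus $|[iv]/[1+iv]|<1$. Hence $\psi'_r\to0$, and
\begin{equation}
 \bT(v)\psi=\lim_{r\to\infty}\psi_r. \label{stair}
\end{equation}

Let $A$ be local, and conjugate it successively by $\bR_1(-v),\bR_2(-v),\dots$.
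These operators are even, so those to the left of the support of $A$ have no
effect. By (\ref{Rh}), the finitely many that meet the support produce
\[
 A+i\lambda v\,\delta_0(A)+O(v^2),\qquad \delta_0(A)=\sum_j[h_j,A]-d\,[N,A].
\]
Each later operator commutes with everything except the change made by its
predecessor. The further changes therefore decrease geometrically with ratio
$O(v)$, and their sum is $O(v^2)$ uniformly in $r$. In $\psi_r$ the factors are
relabelled by one step to the right. So (\ref{stair}) yields, for
$S(v)=\bT^{-1}\bT(v)$,
\begin{equation}
 \|S(v)A-(A+i\lambda v\,\delta_0(A))S(v)\|=O(v^2). \label{comm}
\end{equation}

Let ${\cal D}$ be the space of vectors in ${\rm Dom}\,\bH$ with a bounded number
of holes. It is a core for $\bH$. By (V6) and (\ref{phi}), $S(v)$ and $S(v)^*$
have the strong derivatives $\pm i\lambda(\bH-dN)$ at $v=0$ on ${\cal D}$.
Take matrix elements of (\ref{comm}) between vectors of ${\cal D}$ and
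differentiate. We find that $A$ preserves ${\rm Dom}\,\bH$ and that
$[\bH,A]=\sum_j[h_j,A]$. The right side is local again, so the two dynamics in
(iii) have the same Taylor series. That series converges in norm on an
interval independent of $A$ \cite[Theorem 6.2.4]{BR}. The group law gives the
equality for all $t$. Finally $H\geq0$, $\varepsilon>0$ and $H\Omega=0$. \qed

\medskip\noindent{\bf Remark 2~}
The holon has momentum $-\varphi(u)$ and energy $\varepsilon(u)$. The momentum
runs over an interval of length $\pi$, as the Bethe ansatz predicts
\cite{BBO}. Part (i) says that holons with real rapidities exhaust the charged
states. No further bound states of holons, with each other or with spin
excitations, have to be added.

\section{Propagation of a hole}

Write $\bT=e^{-ik}$. The electron Green function and the spectral measure
$A_\sigma$ are defined by
\[
 G_\sigma(j,t)=\langle e^{it\bH}c^*_{j\sigma}e^{-it\bH}c_{0\sigma}\rangle
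 =\int e^{ikj-i\omega t}A_\sigma(dk,d\omega).
\]

\begin{thm}\label{hole}
Let $0<q\leq1$.
\begin{enumerate}
\item[\rm(i)] Put $f_\sigma(u)=\Phi(u,0)^*(\Phi_\sigma(0)\Omega\ot s)$. Then
\[
 G_\sigma(j,t)=\int_Id\mu(u)\,e^{-ij\varphi(u)-it\varepsilon(u)}
 \langle f_\sigma(u),T^{-j}e^{-itH}f_\sigma(u)\rangle .
\]
At $q=1$ the vector $f_\sigma(u)$ involves only one vertex operator:
\begin{equation}
 f_\sigma(u)=\sigma\,\frac{1-iu}{\sqrt2}\,
 \bigl(e^{i\varphi(u)}-T^{-1}\bigr)\Phi_{-\sigma}(u)^*\Omega. \label{iso}
\end{equation}
\item[\rm(ii)] Let $A$ be a local operator that creates $n\geq1$ holes. The
joint spectral measure of momentum and energy in the vector $A\Omega$ is
absolutely continuous with respect to $dk\,d\omega$. In particular $A_\sigma$
has no quasiparticle term $Z(k)\delta(\omega-\omega(k))\,dk\,d\omega$. It is
carried by the region
\[
 \omega\geq\inf_u\{\varepsilon(u)+\varepsilon_s(k+\varphi(u))\}.
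\]
\item[\rm(iii)] Let $x_t$ be the position of the hole in the normalized state
$e^{-it\bH}c_{0\sigma}\Omega$. As $t\to\infty$, $x_t/t$ converges in
distribution to
\[
 {\sf v}(u)=\frac{\varphi''(u)}{\lambda\varphi'(u)},
\]
where $u$ has the law $\mu$. At $q=1$ this is the Cauchy law
$du/\pi(1+u^2)$, and $\varphi'(u)=2\sum_{m\geq1}(-1)^{m-1}m/(m^2+u^2)$.
\end{enumerate}
\end{thm}
{\it Proof:}
(i) On the interval $[0,0]$ we have
$c_{0\sigma}\Omega=\Phi_\sigma(0)\Omega\ot\circ$. So
$\cU c_{0\sigma}\Omega=f_\sigma$, and Theorem \ref{main} gives the first formula.

Since $\Phi=\Phi'T$, every operator $O$ that commutes with the components of
$\Phi'$ satisfies
\begin{equation}
 \sum_\beta\Phi_\beta(u)^*O\,\Phi_\beta(u)=T(u)^{-1}O\,T(u). \label{shift}
\end{equation}
Using this for the first line below, and (V2) for the second, we get
\begin{align*}
 \sum_\beta\Phi(u,0)^*\bigl(\Phi_\beta(0)\Omega\ot|\alpha\beta\rangle\bigr)
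 &=T^{-1}\Phi_\alpha(u)^*\Omega,\\
 \sum_\beta\Phi(u,0)^*\bigl(\Phi_\beta(0)\Omega\ot R(u)|\beta\alpha\rangle\bigr)
 &=\rho(u)^{-1}\Phi_\alpha(u)^*\Omega.
\end{align*}
At $q=1$ we have
$R(u)|\beta\alpha\rangle-|\alpha\beta\rangle
=(|\beta\alpha\rangle-|\alpha\beta\rangle)/(1-iu)$. Subtracting the two lines
with $\alpha=-\sigma$ gives (\ref{iso}).

(ii) Let $n\geq2$. By (\ref{line}), the analytic map
\[
 (u_1,u_2)\mapsto(\varphi(u_1)+\varphi(u_2),\ \varepsilon(u_1)+\varepsilon(u_2))
\]
has nonzero Jacobian almost everywhere. So preimages of null sets are null,
and the assertion follows from Theorem \ref{main}.

Let $n=1$. We first prove absolute continuity on $L^2(I;(\ker H)^\perp)$. Let
$\Sigma$ be a Borel null set of the $(k,\omega)$ cylinder, and put
\[
 m(p,E)=\mu\{u:(p-\varphi(u),E+\varepsilon(u))\in\Sigma\}.
\]
It suffices to show that the positive operator $M=m(p,H)1_{H>0}$ on $\cF$ is
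zero. By (V4) and (V6), $B(\theta)MB(\theta)^{-1}$ is the function
$m(p(\theta),E(\theta))1_{E(0)>0}$ on $\cP$, where
$p(\theta)=p-\lambda\int_0^\theta E$. If $E(0)>0$, then $p'(\theta)$ never
vanishes. By (\ref{line}), the locally Lipschitz map
\[
 (u,\theta)\mapsto(p(\theta)-\varphi(u),\ E(\theta)+\varepsilon(u))
\]
then has nonzero Jacobian almost everywhere. By the area formula the preimage
of $\Sigma$ is null. Thus $\int_0^1B(\theta)MB(\theta)^{-1}d\theta=0$, and
strong continuity gives $M=0$.

Let ${\cal N}_m$ be the weak closure of the span of the monomials in the
$\Phi_\alpha(u),\Phi_\alpha(u)^*$ that have $m$ more unstarred than starred
factors. On the interval $[l,r]$ the vector $\Omega$ is represented by
$\Phi(0^L)\Omega$. So by (\ref{U}), $(\cU A\Omega)(u)=T^rO\Omega$ with
$O\in{\cal N}_{-1}$. This vector is odd, and (V6) gives the bound on the support.
It remains to prove $O\Omega\perp\ker H$. For $q<1$ this follows from
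$\varepsilon_s>0$.

Let $q=1$. By (V6), $\cF_{\rm odd}\cap\ker H$ lies in the sum of the two spaces
on which all $T(u)$ equal $z$, where $z=\pm i$. Let $\Pi_z$ be the projection
onto one of them. The maps $O\mapsto zT(u)^{-1}OT(u)$ commute, are weakly
continuous isometries, and preserve ${\cal N}_{-1}$ by (\ref{shift}). By the
Markov--Kakutani theorem they have a common fixed point $O'$ in the weakly
closed convex hull of the orbit of $O$. Since $T(u)\Omega=\Omega$, we have
$\Pi_zO'\Omega=\Pi_zO\Omega$. By (\ref{shift}) and unitarity, the fixed point
equation gives
\[
 \Phi_\alpha(u)O'=zO'\Phi_\alpha(u),\qquad
 \Phi_\alpha(u)^*O'=z^{-1}O'\Phi_\alpha(u)^*.
\]
As $O'^*\in{\cal N}_1$, it follows that $O'^*O'=zO'O'^*$. Both products are
positive and $z=\pm i$, so $O'=0$. Therefore $\Pi_zO\Omega=0$.

(iii) In the proof of Theorem \ref{main} we saw that $\cU^{-1}Q_l\cU$ is the
projection onto the states with the hole at a site $\geq l$. Apply Proposition
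\ref{prop} with $l=\lceil yt\rceil$ and $(\alpha,\beta)=(y,1)$. By (\ref{line})
the zeros of $y\varphi'+\varepsilon'$ form a null set. So for every
$f\in L^2(I;\cF)$,
\[
 \lim_{t\to\infty}\|Q_lf_t\|^2=\int_{y\varphi'+\varepsilon'<0}\|f(u)\|^2d\mu
 =\int_{{\sf v}(u)>y}\|f(u)\|^2d\mu .
\]
Finally $\|f_\sigma(u)\|=\|\Phi_\sigma(0)\Omega\|$ does not depend on $u$. \qed

\medskip\noindent{\bf Remark 3~}
Part (ii) says that $Z(k)=0$ for almost every $k$. Individual momenta can be
exceptional: at $q=1$ the operator $\sum_jc_{j\sigma}$ is a supercharge, and it
raises the energy by exactly $2$. This agrees with (\ref{iso}). There the
prefactor vanishes at $k=0$, which pushes the weight to $u=\pm\infty$, where
$\varepsilon=2$.

\medskip
Several questions are left open. Theorem \ref{hole} (i) reduces the Green
function to a matrix element of the undoped chain, but we have not evaluated
it in closed form. Its spinon form factors are traces of the kind computed by
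free bosons in \cite{JM}. Our results concern any finite number of holes, and
not a positive hole density. It is also natural to ask for the analogue of
Theorem \ref{main} for the $U_q(sl(M|N))$ chains, where for $N\geq2$ the holons
carry an internal index.

\end{document}
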